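\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\bbx}{\boldsymbol{X}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Conditional concentration for random arrays]{A short proof of conditional concentration for finite high-dimensional random arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bbx$ be a finite-valued, approximately spreadable, $d$-dimensional random array whose entries on a single box are nearly independent. Dodos, Tyros and Valettas proved that every function of $\bbx$ with bounded $L_p$ norm, $p>1$, is nearly constant after conditioning on a suitable large subarray. We give a short, self-contained proof based on the Cauchy--Schwarz and H\"older inequalities. The argument also yields their theorem on the propagation of randomness, and it improves the constants in both results.
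\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

\subsection{Motivation}

A function of many independent random variables need not be close to its mean. However, if its $L_p$ norm is bounded for some $p>1$, then its conditional expectation given a well-chosen long interval of the variables is close to the mean with high probability. This was shown by Dodos, Kanellopoulos and Tyros \cite{DKT16}.

Dodos, Tyros and Valettas \cite{DTV23} extended this phenomenon to a class of random arrays with dependent entries. Their proof combines a sharp martingale inequality with a long induction on the dimension of the array. The purpose of this note is to prove their theorem, in all dimensions and for all finite alphabets, by a much shorter argument.

\subsection{Random arrays}

We write $[n]\coloneqq\{1,\dots,n\}$, and $\binom{J}{d}$ for the family of $d$-element subsets of $J$. The terminology is that of \cite{DTV23}.

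\begin{defn}\label{d1.1}
Let $n\ge d\ge 1$, and let $\mathcal{X}$ be a finite set. An $\mathcal{X}$-valued \emph{$d$-dimensional random array on $[n]$} is a family $\bbx=\langle X_s: s\in\binom{[n]}{d}\rangle$ of $\mathcal{X}$-valued random variables. For $J\subseteq[n]$ with $|J|\ge d$ we put $\bbx_J\coloneqq\langle X_s:s\in\binom{J}{d}\rangle$ and $\mathcal{F}_J\coloneqq\sigma(\bbx_J)$.

The array is \emph{$\eta$-spreadable} if, whenever $|J|=|K|\ge d$ and $J$ is identified with $K$ by the increasing bijection, the laws of $\bbx_J$ and $\bbx_K$ differ by at most $\eta$ on every set.
\end{defn}

For $n\ge 2d$, let $\mathrm{Box}(d)$ be the family of the $2^d$ sets that consist of one element from each of the pairs $\{1,2\},\dots,\{2d-1,2d\}$. We say that $a\in\mathcal{X}$ satisfies the \emph{box condition with error $\tau$} if
\begin{equation}\label{box}
\prob\Big(\bigcap_{s\in\mathrm{Box}(d)}[X_s=a]\Big)\le\prod_{s\in\mathrm{Box}(d)}\prob(X_s=a)+\tau.
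\end{equation}

\subsection{The concentration estimate}

Our main goal is the following theorem.

\begin{thm}\label{main}
Let $d\ge1$, $m\ge2$ and $k\ge d$ be integers, let $1<p\le2$ and $0<\ee\le1$, and put
\begin{equation}\label{C0}
\kappa\coloneqq\frac{k^d}{d!},\qquad
C_0\coloneqq\Big(m^{10\kappa}\,\big(2/\ee^2\big)^{p/(p-1)}\Big)^{2^d}.
\end{equation}
Let $n\ge C\ge C_0$, and let $\bbx$ be a $(1/C)$-spreadable, $d$-dimensional random array on $[n]$ with values in an $m$-element set $\mathcal{X}$. Suppose that all elements of $\mathcal{X}$, with at most one exception, satisfy the box condition with error $1/C$.

If $f\colon\mathcal{X}^{\binom{[n]}{d}}\to\rr$ satisfies $\E[f(\bbx)]=0$ and $\|f(\bbx)\|_{L_p}=1$, then some interval $I\subseteq[n]$ with $|I|=k$ has the property that
\begin{equation}\label{conc}
\prob\big(\big|\E[f(\bbx)\,|\,\mathcal{F}_J]\big|\le\ee\big)\ge1-\ee
\quad\text{for all $J\subseteq I$ with $|J|\ge d$.}
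\end{equation}
\end{thm}

Theorem 5.1 of \cite{DTV23} is this statement with the two-sided form of \eqref{box} as its hypothesis, and with $C$ equal to
\begin{equation}\label{C1}
C_1\coloneqq\exp\bigg(16\cdot 20^d\,\frac{\kappa\ln m}{\ee^{4d}(p-1)^d}\bigg).
\end{equation}
Theorem 1.4 of \cite{DTV23} is the case $d=m=2$, with a slightly larger constant. We check in Subsection \ref{subsec5.2} that $C_0\le C_1$, so Theorem \ref{main} contains both results. Note that $C_0$ is a power of $1/\ee$ times a constant, whereas $C_1$ is exponential in a power of $1/\ee$.

\subsection{Basic steps of the proof}

As in \cite{DTV23}, there are two steps. In the first we reduce \eqref{conc} to the approximate independence of subarrays. We need this for only two subarrays at a time, and the reduction is one application of H\"older's inequality. In the second step we show that the box condition implies this approximate independence.

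\begin{thm}[Propagation of randomness]\label{propag}
Let $n\ge2d$ and $1/n\le\tau\le1$. Let $\bbx$ be a $\tau$-spreadable, $d$-dimensional random array on $[n]$ with values in a finite set $\mathcal{X}$, and let $\mathcal{S}\subseteq\mathcal{X}$ be a nonempty set whose elements satisfy the box condition with error $\tau$. If $\mathcal{G}\subseteq\binom{[n]}{d}$ and $|\bigcup\mathcal{G}|\le n/2$, then for every family $(a_s)_{s\in\mathcal{G}}$ in $\mathcal{S}$,
\begin{equation}\label{indep}
\bigg|\prob\Big(\bigcap_{s\in\mathcal{G}}[X_s=a_s]\Big)-\prod_{s\in\mathcal{G}}\prob(X_s=a_s)\bigg|\le12\,|\mathcal{G}|\,\tau^{1/2^d}.
\end{equation}
If\, $|\mathcal{X}\setminus\mathcal{S}|\le1$, then \eqref{indep} holds for every family $(a_s)_{s\in\mathcal{G}}$ in $\mathcal{X}$, with its right-hand side multiplied by $|\mathcal{X}|$.
\end{thm}

For an $\eta$-spreadable array with box error $\vartheta$, Theorems 1.5 and 3.2 of \cite{DTV23} bound the left-hand side of \eqref{indep} by
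$36\cdot2^d\,|\mathcal{G}|\,(n^{-1/4^d}+\eta^{1/4^d}+\vartheta^{1/4^d})$.
They follow from Theorem \ref{propag} on taking $\tau=\max\{1/n,\eta,\vartheta\}$.

To prove Theorem \ref{propag} we detach one entry $X_s$ at a time. Spreadability lets each of the $d$ points of $s$ range over a long interval. Any other entry ignores at least one of these $d$ variables, so we are left with an inequality for averages over a product of $d$ sets (Lemma \ref{disc}).

The order of these operations is the main source of the simplification. In \cite{DTV23} the induction on $d$ concerns approximately spreadable arrays, and so the errors of spreadability pass through every stage. Here they are paid once, before the induction starts. The inductive step then consists of three applications of the Cauchy--Schwarz inequality, and the error in its hypothesis does not grow.

\subsection{Related work}

We know of no earlier proof of Theorems \ref{main} and \ref{propag} other than that of \cite{DTV23}. We keep its division into two steps, and its use of spreadability to replace an event by an average of copies. The two operations in our induction, restricting a coordinate and doubling it, correspond to \cite[Lemmas 4.8 and 4.10]{DTV23}. We dispense with the martingale inequality of Ricard and Xu \cite{RX16}, the recursively defined error terms, the gluing and slicing arguments, and the inclusion-exclusion argument. Replacing points by intervals is also a device of the companion paper \cite[Section 2]{DTV21}.

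Lemma \ref{disc} is a version, for random functions, of a known principle: a hypergraph with nearly the least possible number of octahedra has small discrepancy. This is due to Chung, Graham and Wilson \cite{CGW89} for graphs, and to Chung and Graham \cite{CG90} and Kohayakawa, R\"odl and Skokan \cite{KRS02} for hypergraphs; see also \cite{To17,ACHPS18}. It is closely related to the uniform convexity of box norms, established by Hatami \cite{Ha09}. Removing bounded factors by the Cauchy--Schwarz inequality, and counting one edge at a time, are standard techniques in this area \cite{Go07,ACHPS18}. The analogy with quasirandomness is stressed in \cite{DTV23}, where the octahedron principle is deduced from the propagation theorem (Proposition 7.2 there). We argue in the opposite direction.

Finally, Proposition \ref{mixing} is an inequality of large sieve type for pairwise almost independent $\sigma$-algebras. Such inequalities go back to R\'enyi \cite{Re58}. None of the results mentioned in this subsection is used in the proofs.

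\subsection{Organization of the paper}

Section \ref{sec2} contains the first step. In Section \ref{sec3} we reduce Theorem \ref{propag} to a statement about one entry, which we prove in Section \ref{sec4}. The two steps are combined in Section \ref{sec5}.

\section{From pairwise mixing to concentration}\label{sec2}

The following estimate takes the place of the martingale argument.

\begin{prop}\label{mixing}
Let $\beta\ge0$, and let $\mathcal{A}_1,\dots,\mathcal{A}_r$ be $\sigma$-algebras of events such that $\prob(A\cap B)\le\prob(A)\,\prob(B)+\beta$ whenever $A\in\mathcal{A}_i$, $B\in\mathcal{A}_j$ and $i\ne j$. If $1<p\le2$ and $Y\in L_p$ has mean zero, then
\begin{equation}\label{e2.1}
\frac1r\sum_{i=1}^r\big\|\E[Y\,|\,\mathcal{A}_i]\big\|_{L_1}\le2\,\Big(\frac1r+\beta\Big)^{(p-1)/p}\,\|Y\|_{L_p}.
\end{equation}
\end{prop}

\begin{proof}
Let $A_i\in\mathcal{A}_i$ be the event that $\E[Y\,|\,\mathcal{A}_i]>0$, and put
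\[
Z\coloneqq\frac1r\sum_{i=1}^r\big(\one_{A_i}-\prob(A_i)\big).
\]
Since $\E[Y]=0$, we have $\|\E[Y\,|\,\mathcal{A}_i]\|_{L_1}=2\,\E[Y\one_{A_i}]$, and the left-hand side of \eqref{e2.1} equals $2\,\E[YZ]$. Expanding the square gives $\E[Z^2]\le1/r+\beta$. Now $|Z|\le1$ and $p'\coloneqq p/(p-1)\ge2$, so $\E[|Z|^{p'}]\le1/r+\beta$ as well. H\"older's inequality finishes the proof.
\end{proof}

\section{Propagation of the box condition}\label{sec3}

\subsection{The main estimate}

We shall show that each entry is nearly independent of any prescribed pattern of other entries.

\begin{prop}\label{entry}
Let $n,d,\tau,\bbx,\mathcal{X},\mathcal{S}$ be as in Theorem \ref{propag}. Let $s\in\binom{[n]}{d}$ and $\mathcal{H}\subseteq\binom{[n]}{d}\setminus\{s\}$ be such that $L\coloneqq s\cup\bigcup\mathcal{H}$ has at most $n/2$ elements. Given $a\in\mathcal{S}$ and any family $(a_t)_{t\in\mathcal{H}}$ in $\mathcal{X}$, put $A\coloneqq[X_s=a]$ and $B\coloneqq\bigcap_{t\in\mathcal{H}}[X_t=a_t]$. Then
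\begin{equation}\label{e3.1}
\big|\prob(A\cap B)-\prob(A)\,\prob(B)\big|\le12\,\tau^{1/2^d}.
\end{equation}
\end{prop}

\subsection{Proof of Theorem \ref{propag} assuming Proposition \ref{entry}}

The bound \eqref{indep} follows by induction on $|\mathcal{G}|$: choose $s\in\mathcal{G}$ and apply \eqref{e3.1} with $\mathcal{H}=\mathcal{G}\setminus\{s\}$.

Suppose next that $\mathcal{X}\setminus\mathcal{S}=\{b\}$. Then $\one_{[X_s=b]}=1-\sum_{a\in\mathcal{S}}\one_{[X_s=a]}$. By the linearity of covariance, \eqref{e3.1} holds for $A=[X_s=b]$ as well, with its right-hand side multiplied by $|\mathcal{S}|\le|\mathcal{X}|$. The same induction gives the last assertion of the theorem. \qed

\section{Proof of Proposition \ref*{entry}}\label{sec4}

\subsection{A discrepancy estimate}

Let $V_1,\dots,V_d$ be nonempty finite sets. A \emph{random function} on $V\coloneqq V_1\times\dots\times V_d$ is a family $g=\langle g(x):x\in V\rangle$ of bounded real random variables. Expectations of random functions are taken both over the underlying probability space and over an independent, uniformly distributed point of $V$; thus $\E[g]=|V|^{-1}\sum_{x\in V}\E[g(x)]$. Put
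\[
Q_d(g)\coloneqq\E\bigg[\prod_{\omega\in\{0,1\}^d}g(x_1^{\omega_1},\dots,x_d^{\omega_d})\bigg],
\]
where $x_j^0,x_j^1$ are uniformly distributed on $V_j$, and these $2d$ points are independent of each other and of $g$. We allow $d=0$, in which case $g$ is a single random variable and $Q_0(g)=\E[g]$.

\begin{lem}\label{disc}
Let $d\ge0$ and $\delta,\theta\ge0$, and let $g$ be a random function on $V$ with
\begin{equation}\label{e4.1}
\E[g]\ge\delta\qquad\text{and}\qquad Q_d(g)\le\delta^{2^d}+\theta.
\end{equation}
Let $u_1,\dots,u_d$ be $[-1,1]$-valued random functions on $V$, defined on the same probability space as $g$, such that $u_j(x)$ does not depend on $x_j$. Then
\begin{equation}\label{e4.2}
\big|\E[(g-\delta)\,u_1\cdots u_d]\big|\le3\,\theta^{1/2^d}.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $d$. For $d=0$, \eqref{e4.1} says that $0\le\E[g-\delta]\le\theta$.

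Let $d\ge1$. Enlarge the underlying probability space by two independent uniform points $y,y'\in V_d$, and write $\E_y$ for the average over $y$ alone. Define random functions on $V_1\times\dots\times V_{d-1}$ by
\[
h(z)\coloneqq g(z,y),\qquad h'(z)\coloneqq g(z,y'),\qquad w_j(z)\coloneqq u_j(z,y)\,u_j(z,y')\quad(j<d),
\]
and put $w\coloneqq w_1\cdots w_{d-1}$. Each $w_j$ is $[-1,1]$-valued and does not depend on $z_j$. Since $u_d$ does not depend on the last coordinate, the Cauchy--Schwarz inequality gives
\begin{align}
\big|\E[(g-\delta)\,u_1\cdots u_d]\big|^2
&\le\E\Big[\Big(\E_y\Big[(g(z,y)-\delta)\prod_{j<d}u_j(z,y)\Big]\Big)^2\Big]\nonumber\\
&=\E[(h-\delta)(h'-\delta)\,w]\nonumber\\
&=\E[(hh'-\delta^2)\,w]-2\,\E[(\delta h-\delta^2)\,w],\label{e4.3}
\end{align}
where the last line uses the symmetry between $y$ and $y'$.

We claim that both $hh'$ and $\delta h$ satisfy \eqref{e4.1} with $(d-1,\delta^2,\theta)$ in place of $(d,\delta,\theta)$. For $hh'$ this holds because
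\[
\E[hh']=\E\big[(\E_y[h])^2\big]\ge\E[g]^2\ge\delta^2
\qquad\text{and}\qquad Q_{d-1}(hh')=Q_d(g).
\]
As for $\delta h$, we have $\E[\delta h]=\delta\,\E[g]\ge\delta^2$. Moreover, if $\Phi$ is the product in the definition of $Q_{d-1}(h)$, then $Q_{d-1}(h)^2=\E[\Phi]^2\le\E[(\E_y[\Phi])^2]=Q_d(g)$. Hence
\[
Q_{d-1}(\delta h)=\delta^{2^{d-1}}Q_{d-1}(h)\le\delta^{2^{d-1}}\big(\delta^{2^d}+\theta\big)^{1/2}\le\delta^{2^d}+\theta,
\]
and the claim follows.

By the inductive hypothesis, each of the two expectations in \eqref{e4.3} is at most $3\,\theta^{1/2^{d-1}}$ in absolute value. So \eqref{e4.3} is at most $9\,\theta^{1/2^{d-1}}$, and we obtain \eqref{e4.2} by taking square roots.
\end{proof}

\subsection{Completion of the proof}

Write $s=\{i_1<\dots<i_d\}$, $q\coloneqq2^d$ and $N\coloneqq\lceil n/(2d)\rceil$. We replace each $i_j$ by an interval $V_j$ of $N$ points and each element of $L\setminus s$ by a single point, keeping the order. Since $|L|+d(N-1)\le n$, this can be done inside $[n]$. For every $x\in V=V_1\times\dots\times V_d$ we obtain a strictly increasing map $\pi_x\colon L\to[n]$ with $\pi_x(i_j)=x_j$ for all $j$, whose restriction to $L\setminus s$ does not depend on $x$. Put
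\[
g(x)\coloneqq\one_{[X_{\{x_1,\dots,x_d\}}=a]},\qquad
u(x)\coloneqq\prod_{t\in\mathcal{H}}\one_{[X_{\pi_x(t)}=a_t]},\qquad
\delta\coloneqq\E[g].
\]
Applying spreadability to $L$ and $\pi_x(L)$, and averaging over $x$, we get
\begin{equation}\label{e4.4}
|\delta-\prob(A)|\le\tau,\qquad|\E[u]-\prob(B)|\le\tau,\qquad|\E[gu]-\prob(A\cap B)|\le\tau.
\end{equation}
Every $t\in\mathcal{H}$ omits some $i_j$, and then the corresponding factor of $u(x)$ does not depend on $x_j$. Grouping the factors accordingly, we can write $u=u_1\cdots u_d$ with $u_1,\dots,u_d$ as in Lemma \ref{disc}.

It remains to bound $Q_d(g)$. By spreadability, $\prob(X_t=a)\le\min\{1,\delta+\tau\}$ for every $t\in\binom{[n]}{d}$. Thus \eqref{box} yields
\[
\prob\Big(\bigcap_{t\in\mathrm{Box}(d)}[X_t=a]\Big)\le\min\{1,\delta+\tau\}^q+\tau\le\delta^q+(q+1)\tau.
\]
In the definition of $Q_d(g)$, the probability that $x_j^0=x_j^1$ for some $j$ is at most $d/N\le2d^2\tau$. For every other choice of the points, the $q$ sets $\{x_1^{\omega_1},\dots,x_d^{\omega_d}\}$ form the image of $\mathrm{Box}(d)$ under a strictly increasing map $[2d]\to[n]$. Using spreadability again, together with $d\le q/2$, we find that
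\[
Q_d(g)\le\delta^q+(q+2+2d^2)\,\tau\le\delta^q+3^q\tau.
\]
Lemma \ref{disc} with $\theta=3^q\tau$ now gives $|\E[gu]-\delta\,\E[u]|\le9\,\tau^{1/q}$. By \eqref{e4.4}, the left-hand side of \eqref{e3.1} is at most $9\,\tau^{1/q}+3\tau\le12\,\tau^{1/q}$. \qed

\section{Proof of Theorem \ref*{main}}\label{sec5}

\subsection{Choice of the interval}

Put $\tau\coloneqq1/C$ and $q\coloneqq2^d$. Since $k\ge d$, we have $\kappa\ge\max\{k,\binom{k}{d}\}$, and in particular $n\ge C_0\ge2^{10k}\ge4k$. Let $I_1,\dots,I_r$ be disjoint intervals of $[n]$ with $k$ elements each, where $r\coloneqq\lfloor n/k\rfloor$. Note that $1/r\le2k/n\le2\kappa\tau$.

Fix $i\ne j$, and let $\mathcal{G}\coloneqq\binom{I_i}{d}\cup\binom{I_j}{d}$. Then $|\mathcal{G}|\le2\kappa$ and $|\bigcup\mathcal{G}|=2k\le n/2$. By the last assertion of Theorem \ref{propag}, the law of $\langle X_s:s\in\mathcal{G}\rangle$ and the product of its marginals differ by at most $24\kappa m\,\tau^{1/q}$ at each point of $\mathcal{X}^{\mathcal{G}}$. There are at most $m^{2\kappa}$ points, so on every set these two measures differ by at most
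\[
\rho\coloneqq24\kappa\,m^{2\kappa+1}\,\tau^{1/q}.
\]
Under the product measure the two subarrays are independent. It follows that $|\prob(A\cap B)-\prob(A)\,\prob(B)|\le3\rho$ for all $A\in\mathcal{F}_{I_i}$ and $B\in\mathcal{F}_{I_j}$.

Next, since $74\kappa\le2^{7\kappa}\le m^{7\kappa}$ and $\tau\le1/C_0$, we have
\[
\frac1r+3\rho\le74\kappa\,m^{2\kappa+1}\,\tau^{1/q}\le m^{10\kappa}\,\tau^{1/q}\le\big(\ee^2/2\big)^{p/(p-1)}.
\]
Proposition \ref{mixing}, applied to $Y=f(\bbx)$, $\mathcal{A}_i=\mathcal{F}_{I_i}$ and $\beta=3\rho$, therefore provides $I\in\{I_1,\dots,I_r\}$ with $\|\E[f(\bbx)\,|\,\mathcal{F}_I]\|_{L_1}\le\ee^2$. If $J\subseteq I$ and $|J|\ge d$, then $\mathcal{F}_J\subseteq\mathcal{F}_I$, and so $\|\E[f(\bbx)\,|\,\mathcal{F}_J]\|_{L_1}\le\ee^2$ too. Markov's inequality gives \eqref{conc}. \qed

\subsection{Comparison of the constants}\label{subsec5.2}

We have $\ln(2/\ee^2)\le\ee^{-2}$ and $p\le2\le3\kappa\ln m$. Hence, by \eqref{C0} and \eqref{C1},
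\[
\ln C_0=2^d\Big(10\kappa\ln m+\frac{p}{p-1}\ln\frac{2}{\ee^2}\Big)
\le13\cdot2^d\,\frac{\kappa\ln m}{\ee^2(p-1)}\le\ln C_1.
\]
For $d=m=2$ we have $\ln C_1\le3200\,k^2\ee^{-8}(p-1)^{-2}$, and the right-hand side is the logarithm of the constant in \cite[Theorem 1.4]{DTV23}. So Theorem \ref{main} applies with the constants of both Theorem 1.4 and Theorem 5.1 of \cite{DTV23}.

\begin{rem}
The martingale method keeps some advantages outside the setting of Theorem \ref{main}. For dissociated arrays it gives a better dependence on $p$ than Proposition \ref{mixing}, and it extends to functions with values in a uniformly convex space \cite[Theorems 6.1 and 6.3]{DTV23}. We do not reprove those variants here.
\end{rem}

\end{document}
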